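# An asymptotically optimal universal whitening algorithm for random number generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal whitening algorithm should turn the imperfect output of any random number generator into uniform bits without shortening it. We consider algorithms that apply one of $2^d$ $n$-qubit permutation matrices to an $n$-bit chunk of min-entropy at least $n-\Delta$. With $u=2^{\Delta-d}$, the leftover hash lemma guarantees trace distance $\frac12\sqrt u$ from uniform. We give an explicit algorithm with error $(\gamma/2+o(1))\sqrt u$ for small $u$, under mild conditions on the parameters, and prove that no family of permutation matrices does better. For classical side information, $\gamma/2=1/\sqrt{2\pi}\approx0.399$. For quantum side information, $\gamma$ is the value of a Gaussian extremal problem, and we prove $0.424<4/(3\pi)\le\gamma/2\le\sqrt\pi/4<0.444$. Thus the constant of the quantum leftover hash lemma can be beaten, and quantum side information is strictly more harmful than classical side information at the same min-entropy.

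## I. Introduction

Whitening algorithms remove bias and correlations from the output of random number generators, usually at the price of compression. Amil and Gupta [1] proposed a universal algorithm without compression, in which each chunk of data is multiplied by a randomly selected permutation matrix. They supported it with statistical tests.

Their matrices permute bit positions and therefore preserve Hamming weight. A source uniform on the strings of even weight lacks just one bit of entropy, yet it stays at distance $1/2$ from uniform however many such matrices are used. A universal guarantee needs more general permutations of the $2^n$ possible values of a chunk.

Several such guarantees are known. Suppose that the source lacks $\Delta$ bits of min-entropy and that $2^d$ permutations are available, and put $u=2^{\Delta-d}$. The expander method of Dodis and Smith [2] gives error $\sqrt u$ with Ramanujan graphs. Fehr and Schaffner [3] obtain $O(n\sqrt u)$ against quantum side information. With additional public randomness, the leftover hash lemma [4] gives $\frac12\sqrt u$; see also [5].

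Radhakrishnan and Ta-Shma [6] showed that the order $\sqrt u$ cannot be improved, so what remains is the constant. Regula and Tomamichel [7] recently refined the entropy measure in the quantum leftover hash lemma. Regula and Cheng [8] used noncommutative Khintchine techniques to show that the refined bound is tight within a factor of 3 for 4-wise independent hashing. On a flat source that bound still equals $\frac12\sqrt u$. Earlier, König, Maurer and Renner [9] evaluated a random one-bit hash of a flat classical source, where the constant $1/\sqrt{2\pi}$ already appears. They also gave a small example in which a qubit of side information is stronger than a bit.

In the present work we construct a whitening algorithm whose leading constant is optimal, for classical and for quantum side information. We evaluate the classical constant and locate the quantum one within 4.5%, strictly below $1/2$. The main new step is the upper bound on the quantum constant. It uses the positivity of the adversary's states beyond the second moment.

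Sec. II fixes the definitions and Sec. III describes the algorithm. Sec. IV states and proves the results. Sec. V concludes with open questions.

## II. Preliminaries

Hilbert spaces are finite dimensional, $\log$ has base 2, and $C$ denotes a sufficiently large absolute constant.

*Sources:* A source $X\in\{0,1\}^n$ with side information $E$ is a family of matrices $\rho_x\ge0$ whose sum $\rho_E$ has trace 1. The side information is *classical* if all $\rho_x$ are diagonal. The guessing probability [10] is
$$P(X|E)=\min\{\operatorname{tr}\sigma:\ \sigma\ge\rho_x\text{ for all }x\}.$$
The source has *deficiency* at most $\Delta$ if $P(X|E)\le2^{\Delta-n}$, that is, if its conditional min-entropy is at least $n-\Delta$.

*Whitening algorithms:* A whitening algorithm with key length $d$ is a family of permutations $\pi_y$ of $\{0,1\}^n$, indexed by $y\in\{0,1\}^d$. Each is an $n$-qubit permutation matrix. The key $Y$ is uniform, secret and independent of $(X,E)$. The *error* is
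$$\tfrac12\left\|\rho_{\pi_Y(X)E}-2^{-n}I\otimes\rho_E\right\|_1 .$$
It bounds the advantage of every statistical test. If the family is drawn publicly at random, independently of the source, the error is averaged over that draw.

*The constant $\gamma$:* Call a finite family of weights $p_i>0$ and matrices $A_i$ *admissible* if, for some $\sigma$,
$$0\le A_i\le\sigma,\qquad\operatorname{tr}\sigma=1,\qquad\sum_ip_i\operatorname{tr}A_i=1 .$$
With independent standard real Gaussians $\xi_i$, put
$$\Gamma=\sum_i\sqrt{p_i}\,\xi_iA_i .$$
Let $\gamma_Q$ be the supremum of $\mathbb E\|\Gamma\|_1$ over admissible families in all dimensions. Let $\gamma_C$ be the supremum over diagonal ones. A statement about $\gamma$ holds with $\gamma_C$ for classical side information and with $\gamma_Q$ for quantum side information.

*Matrix moment bound:* Independent bounded random Hermitian matrices satisfy [11, Lemma 3.4]
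$$\mathbb E\operatorname{tr}\exp\Big(\sum_jT_j\Big)\le\operatorname{tr}\exp\Big(\sum_j\ln\mathbb Ee^{T_j}\Big).\tag{1}$$

*Trevisan's extractor:* We use this extractor with a linear code, in the quantum-proof form of [12]. For $m\le n$ and $0<\varepsilon<1/2$, a seed of $O(\log^2(n/\varepsilon)\log n)$ bits specifies a binary $m\times n$ matrix $M$ in polynomial time. If the min-entropy of $X$ given $E$ is at least $m+C\log(n/\varepsilon)$, then $MX$ is $\varepsilon$-close to uniform given $E$ and the seed.

## III. Whitening Algorithm

Put $m=n-d$. In the basic version the permutation matrices are drawn at random in advance, as in [1].

**Algorithm 1.**

1. Draw and publish a function $h:\{0,1\}^d\to\{0,1\}^m$ with uniform, $k$-wise independent values. A random polynomial of degree less than $k$ over $\mathbb F_{2^n}$, truncated to $m$ bits, will do.
2. Split the chunk as $x=(a,b)$, where $a$ has $d$ bits.
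3. Output $\pi_y(x)=(a\oplus y,\ b\oplus h(a))$.

The second version is one fixed family and needs no public randomness. It takes its seeds from the key and returns them as part of the output.

Assume $d\ge\max(C,\log^4n)$. For a large constant $C_1$, set
$$\ell=\lceil d^{1/3}\rceil,\quad m_2=\min(m,C_1\ell),\quad m_1=m-m_2,\quad L=(4C_1+20)\ell .$$
Note that $\ell\ge\log n$. Disjoint parts of a $w$-bit seed specify three objects:

- Trevisan's matrix $M$, with $m_1$ rows and error $2^{-2\ell}$. It is empty if $m_1=0$.
- A map $f:\{0,1\}^d\to\mathbb F_{2^L}$, which reads its input as a polynomial and evaluates it at a random point. Distinct inputs collide with probability at most $d2^{-L}$.
- An $\ell$-wise independent function $h:\mathbb F_{2^L}\to\{0,1\}^{m_2}$.

This takes $w=O(\ell^2\log n)=O(d^{11/12})$ bits, so $w\le d$. If the last $n-w$ columns of $M$ have rank less than $m_1$, replace $M$ by a fixed matrix for which they have rank $m_1$.

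**Algorithm 2.**

1. Write $x=(x_0,x_1)$ and $y=(y_0,y_1)$, where $x_0$ and $y_0$ have $w$ bits. Use $S=x_0\oplus y_0$ as the seed.
2. By Gaussian elimination, select $m_1$ positions of $x_1$ whose columns in $M$ are independent.
3. Split the other bits of $x_1$ into $b$, of length $m_2$, and $c$, of length $d-w$. Put $a=(x_0,c)$.
4. Output $\pi_y(x)=\big(S,\ Mx,\ b\oplus h(f(a)),\ c\oplus y_1\big)$.

Given $y$ and the output, one recovers $x_0$ and $c$, then $b$, and finally the selected bits from $Mx$. So $\pi_y$ is a permutation, and both it and its inverse run in polynomial time.

## IV. Analysis of the Whitening Algorithm and Results

**Theorem 1.** *Let $0\le\Delta\le d\le n$ and $u=2^{\Delta-d}$. On every source of deficiency at most $\Delta$:*

*(a) Algorithm 1 with $k\ge2$ has error at most*
$$\big(\gamma/2+Ck^{-1/2}+Cu^{1/6}\big)\sqrt u .$$

*(b) If $d\ge\max(C,\log^4n)$, Algorithm 2 has error at most*
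$$\big(\gamma/2+Cd^{-1/6}+Cu^{1/6}\big)\sqrt u+2^{-d^{1/3}} .$$

**Theorem 2.** *Suppose that $\Delta$, $d-\Delta$ and $n-d$ tend to infinity. Every whitening algorithm, fixed or drawn at random, has error at least $(\gamma/2-o(1))\sqrt u$ on some source of deficiency at most $\Delta$.*

**Theorem 3.** *The constants satisfy*
$$\gamma_C=\sqrt{\frac2\pi}\ <\ \frac8{3\pi}\ \le\ \gamma_Q\ \le\ \frac{\sqrt\pi}2\ <\ 1 .$$

In the limit of Theorem 2, Algorithm 1 is therefore optimal up to a factor $1+o(1)$ when $k\to\infty$. So is Algorithm 2 when $d\ge\log^4n$ and $d-\Delta\le d^{1/3}$. Table I compares the guarantees.

| Method | Side information | Public randomness | Error$/\sqrt u$ |
|---|---|---|---|
| Bit permutations [1] | none | none needed | unbounded |
| Ramanujan graphs [2] | classical | none | $1$ |
| Small-bias masks [3] | quantum | none | $O(n)$ |
| Leftover hashing [4, 7] | quantum | hash function | $0.5$ |
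| Algorithm 2 | classical | none | $0.3989\ldots$, optimal |
| Algorithm 2 | quantum | none | between $0.424$ and $0.444$, optimal |

*Table I. Leading constants in the worst-case error bounds.*

### A. Reduction to a scalar measure

For an admissible family put $\tau=\sum_ip_iA_i$ and $\omega=(\sigma+\tau)/2$. Then $\operatorname{tr}\omega=1$, and by restricting to its support we may assume $\omega>0$. For $s\ge0$ and $t>0$, write
$$\hat T=(s+t\omega)^{-1/2}\,T\,(s+t\omega)^{-1/2}.$$
For every $H\ge0$,
$$\sum_ip_i\operatorname{tr}(\hat A_iH\hat A_iH)\le\operatorname{tr}(\hat\tau H\hat\sigma H)\le\operatorname{tr}(\hat\omega H\hat\omega H).\tag{2}$$
The first inequality uses $0\le A_i\le\sigma$. In the second, the difference is $\frac14\|H^{1/2}(\hat\sigma-\hat\tau)H^{1/2}\|_2^2$. We also have
$$\|\hat\omega\|\le\frac1t,\qquad\int_0^\infty\operatorname{tr}\hat\omega^2\,ds=\frac1t.\tag{3}$$

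The next lemma is a variant of the layer cake and joint spectral formulas of [14]. We include a direct proof.

**Lemma 4.** *For every Hermitian $T$ there is a compactly supported probability measure $\nu_T$ on $[0,\infty)$ with mean $\|T\|_1$ such that, for all $t>0$,*
$$\int_0^\infty\operatorname{tr}\psi(\hat T)\,ds=\int d\nu_T(v)\int_t^\infty\psi(v/b)\,db .\tag{4}$$
*Here $\psi$ is any smooth even function that vanishes at $0$ and is nondecreasing on $[0,\infty)$.*

*Proof.* For $c\ge0$ let
$$\varphi(c)=\operatorname{tr}(T-c\omega)_++\operatorname{tr}(-T-c\omega)_+ .$$
This function is convex, is nonincreasing, and vanishes for large $c$. Testing with the positive and negative spectral projections of $T$ gives $\varphi(c)\ge\varphi(0)-c$. So $\varphi''$ has mass at most 1 on $(0,\infty)$. Put the remaining mass at $0$ and call the result $\nu_T$. Then $\varphi(c)=\int(v-c)_+\,d\nu_T$, and the mean is $\varphi(0)=\|T\|_1$.

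Let $a>0$. By Sylvester's law of inertia, $\hat T$ has as many eigenvalues above $a$ as $T-at\omega$ has above $as$. The same holds for $-T$. Hence
$$\int_0^\infty\#\{j:|\lambda_j(\hat T)|>a\}\,ds=\frac{\varphi(at)}a=\int d\nu_T(v)\int_t^\infty\mathbf 1[v/b>a]\,db .$$
Integrate against $\psi'(a)\,da$. ∎

For random $T$ we write $\bar\nu_T=\mathbb E\nu_T$. Its mean is $\mathbb E\|T\|_1$.

### B. Error of Algorithm 1

**Lemma 5.** *Let $u>0$ and $k\ge2$. Let $Z_j$ be finitely many $k$-wise independent random matrices, each taking finitely many values. Suppose that $0\le Z_j\le u\sigma$, and that $\sigma$ and $\tau=\sum_j\mathbb EZ_j$ have trace 1. Then $T=(\sum_jZ_j-\tau)/\sqrt u$ satisfies*
$$\mathbb E\|T\|_1\le\gamma_Q+Ck^{-1/2}+Cu^{1/6}.$$
*For diagonal matrices, $\gamma_Q$ can be replaced by $\gamma_C$.*

*Proof.* Since $\mathbb E\|T\|_1\le2/\sqrt u$, we may assume $u\le1/8$. The possible values of all the $Z_j/u$, each weighted by $u$ times its probability, form an admissible family. Put $J_j=Z_j/\sqrt u$ and $\delta=2\sqrt u$. Then $J_j\le\delta\omega$, and (2) with $H=I$ and (3) give
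$$\|\hat J_j\|\le\frac\delta t,\qquad\int_0^\infty\sum_j\mathbb E\operatorname{tr}\hat J_j^2\,ds\le\frac1t.\tag{5}$$

*Step 1: fully independent summands.* We use Lindeberg's replacement method for resolvents, as in [15]. With independent uniform signs $\zeta_j$, let
$$D_j=J_j-\mathbb EJ_j+\zeta_j\mathbb EJ_j .$$
Jensen's inequality gives $\mathbb E\|T\|_1\le\mathbb E\|\sum_jD_j\|_1$. Each $D_j$ is centred and has covariance $\mathbb E\,J_j\otimes J_j$. The Gaussian matrix of our admissible family splits as $\Gamma=\sum_j\Gamma_j$, with independent terms that have these same covariances.

Define
$$\Psi(B)=\frac2\pi\int_0^\infty\operatorname{Re}\operatorname{tr}\big[I-(I+i\hat B)^{-1}\big]\,ds .$$
By (4) with $\psi(v)=v^2/(1+v^2)$, this equals $\int[v-\frac2\pi v\arctan(t/v)]\,d\nu_B$. Therefore
$$\Psi(B)\le\|B\|_1\le\Psi(B)+t .$$

For Hermitian $V$ and $D$, expand $\operatorname{tr}(I+iV+iD)^{-1}$ to second order in $D$. All the resolvents have norm at most 1, so Hölder's inequality bounds the remainder by $\operatorname{tr}|D|^3$.

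By (5), $\mathbb E\operatorname{tr}|\hat D_j|^3\le(2\delta/t)\,\mathbb E\operatorname{tr}\hat J_j^2$. Wick's formula and the inequality $\operatorname{tr}ABAB\le\operatorname{tr}A^2B^2$ give
$$\mathbb E\operatorname{tr}\hat\Gamma_j^4\le3\operatorname{tr}\big[(\mathbb E\hat J_j^2)^2\big]\le3(\delta/t)^2\,\mathbb E\operatorname{tr}\hat J_j^2 .$$
By Cauchy–Schwarz, $\hat\Gamma_j$ thus obeys the same third-moment bound as $\hat D_j$.

Replace the $D_j$ by the $\Gamma_j$ one at a time. Terms of order at most two have equal expectations, so by (5) the total change in $\mathbb E\Psi$ is at most $4\delta/t^2$. Taking $t=\delta^{1/3}$ yields
$$\mathbb E\|T\|_1\le\mathbb E\|\Gamma\|_1+5\delta^{1/3}\le\gamma+Cu^{1/6}.$$

*Step 2: limited independence.* Replace $k$ by the largest even integer not exceeding $\min(k,\delta^{-2})$. The resulting change in the claimed bound is absorbed into $C$.

Let $T^*$ be the version of $T$ with fully independent summands, and take $t=1$. For even $q\ge2$, (4) gives
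$$\int v^q\,d\bar\nu_T=(q-1)\int_0^\infty\mathbb E\operatorname{tr}\hat T^q\,ds .$$
So $\bar\nu_T$ and $\bar\nu_{T^*}$ have the same even moments up to order $k$.

To bound the $k$-th moment, put $W=\sum_j\mathbb E\hat J_j^2$. Then $W\le\delta\hat\tau/\sqrt u\le4I$. Since $\sqrt k\,\delta\le1$ and $e^x\le1+x+x^2$ on $[-1,1]$,
$$\ln\mathbb E\exp\big(\pm\sqrt k(\hat J_j-\mathbb E\hat J_j)\big)\le k\,\mathbb E\hat J_j^2 .$$
Inequality (1) now gives
$$\mathbb E\operatorname{tr}\big[\cosh(\sqrt k\,\hat T^*)-I\big]\le\operatorname{tr}(e^{kW}-I)\le ke^{4k}\operatorname{tr}W .$$
Use $x^k\le k!(\cosh x-1)$ and (5). The common $k$-th moment is at most $k^2e^{4k}k^{k/2}\le(e^5\sqrt k)^k$.

By Taylor's theorem, the integrals of $\cos(vz)$ under the two measures differ by at most
$$2\min\{1,(e^6z/\sqrt k)^k\}\le2\min\{1,e^{12}z^2/k\}.$$
Finally, $v=\frac2\pi\int_0^\infty(1-\cos vz)z^{-2}\,dz$ for $v\ge0$. So the means of the two measures differ by at most $C/\sqrt k$. ∎

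*Proof of Theorem 1(a).* The string $a\oplus y$ is uniform and independent of $(X,E,h)$. The error is therefore the average over $z\in\{0,1\}^m$ of
$$\frac12\,\mathbb E_h\Big\|\sum_aZ_a-\rho_E\Big\|_1,\qquad Z_a=2^m\rho_{a,\,z\oplus h(a)} .$$
The $Z_a$ are $k$-wise independent and their expectations sum to $\rho_E$. The deficiency bound gives $Z_a\le u\sigma$ for a state $\sigma$. Apply Lemma 5. ∎

This argument bounds the distance of $b\oplus h(a)$ from uniform, given $(E,h)$, whenever $P(a,b|E)\le u2^{-m}$. Taking instead $Z_x=2^m\mathbf 1[h(x)=z]\rho_x$ gives the same bound for ordinary privacy amplification by a $k$-wise independent hash $h(X)$.

### C. Error of Algorithm 2

Following a short-seed extractor by a hash, in order to recover the remaining entropy, is an idea of Raz, Reingold and Vadhan [13]. To preserve the leading constant, we must show that the map $f$ costs almost no min-entropy.

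**Lemma 6.** *Let $f$ be a random function, independent of the source, under which distinct inputs collide with probability at most $\eta^4$. Then*
$$P(f(X)|E,f)\le P(X|E)+4\eta .$$

*Proof.* We may assume $0<\eta\le1/2$. Let $\sigma$ attain $P(X|E)$, and work on its support. Put
$$\sigma'=\frac{\sigma}{1-\eta}+\eta\rho_E,\qquad R=(\sigma'+s)^{-1},\qquad\rho^v=\sum_{f(x)=v}\rho_x .$$

The number of eigenvalues of $\rho^v-\sigma'$ above $s$ equals the number of eigenvalues of $R^{1/2}\rho^vR^{1/2}$ above 1. The latter matrix has the same nonzero spectrum as the block matrix $(\rho_x^{1/2}R\rho_{x'}^{1/2})_{x,x'\in f^{-1}(v)}$.

The diagonal blocks have norm at most $1-\eta$. So the count is at most the number of eigenvalues of the off-diagonal part above $\eta$. This in turn is at most
$$\eta^{-2}\sum_{x\ne x'\in f^{-1}(v)}\operatorname{tr}(\rho_xR\rho_{x'}R).$$
Each trace here is nonnegative. Sum over $v$, average over $f$ and integrate over $s$:
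$$\mathbb E\sum_v\operatorname{tr}(\rho^v-\sigma')_+\le\eta^2\int_0^\infty\operatorname{tr}(\rho_ER\rho_ER)\,ds\le\eta\int_0^\infty\operatorname{tr}(\rho_ER\sigma'R)\,ds=\eta .$$
The matrix $\sigma'+\sum_v(\rho^v-\sigma')_+$ dominates every $\rho^v$, and its expected trace is at most $P(X|E)+4\eta$. ∎

*Proof of Theorem 1(b).* The seed $S$ is uniform and independent of $(X,E)$. The block $c\oplus y_1$ is uniform and independent of $(S,X,E)$.

For large $C_1$, Trevisan's extractor applies to every source of min-entropy at least $m$. One such source has $x_0=0$ and $x_1$ uniform. On it, a seed failing the rank condition gives distance at least $1/2$. Such seeds therefore have probability at most $2\cdot2^{-2\ell}$. After their matrices are replaced, $MX$ is within $3\cdot2^{-2\ell}$ of uniform given $(E,S)$.

Let $F$ consist of $E$, the seed of $M$, and $MX$. It is classical if $E$ is. For fixed $M$, the map $x\mapsto(Mx,a,b)$ is a bijection, so
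$$P(a,b|F)\le2^{m_1}2^{\Delta-n}=u2^{-m_2}.$$
Apply Lemma 6 to $(a,b)\mapsto(f(a),b)$ with $\eta^4=d2^{-L}$. By the choice of $L$,
$$P(f(a),b\,|\,F,f)\le(u+2^{-4\ell})\,2^{-m_2}.$$

Sec. IV B now bounds the distance of $b\oplus h(f(a))$ from uniform given $(F,f,h)$, with $k=\ell$ and with $u+2^{-4\ell}$ in place of $u$. That substitution costs $O(2^{-2\ell})$. The triangle inequality completes the proof. ∎

### D. Comparison with arbitrary permutation matrices

*Proof of Theorem 2.* Fix an admissible family and $\eta>0$. Put $\Delta'=\Delta-\eta$ and $u'=2^{\Delta'-d}$. Independently for each $x$, let $B_x=A_i$ with probability $p_i2^{-\Delta'}$, and let $B_x=0$ with the remaining probability. This is possible for large $\Delta$.

Consider the unnormalized source $\rho_x=2^{\Delta'-n}B_x$. Its sum $\tau'$ has mean $\tau$, and
$$\mathbb E\|\tau'-\tau\|_1^2=O(2^{\Delta-n})=o(u).\tag{6}$$
Implied constants in this proof may depend on the fixed family and on $\eta$.

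Let $N_{xz}$ count the keys with $\pi_y(x)=z$, so that $\sum_xN_{xz}=2^d$. The unnormalized error is
$$\mathcal E=\frac12\,2^{-n}\sum_z\Big\|u'\sum_xN_{xz}B_x-\tau'\Big\|_1 ,$$
averaged over the whitening algorithm if that is drawn at random.

The function $(N_x)_x\mapsto\mathbb E\|u'\sum_xN_xB_x-\tau\|_1$ is convex and symmetric. Every nonnegative integer vector with sum $2^d$ majorizes a zero-one vector with that sum. Among such integer vectors, the function is therefore smallest at a zero-one vector.

For a zero-one vector, $(u'\sum_xN_xB_x-\tau)/\sqrt{u'}$ is a sum of independent centred terms of size $O(\sqrt u)$. Its covariance is $\sum_ip_iA_i\otimes A_i-2^{-\Delta'}\tau\otimes\tau$. By the central limit theorem it converges in distribution to $\Gamma$. Fatou's lemma and (6) give
$$\mathbb E\,\mathcal E\ge\big(\tfrac12\mathbb E\|\Gamma\|_1-o(1)\big)\sqrt{u'} .$$

Since $\mathcal E\le\operatorname{tr}\tau'$, (6) shows that outcomes with $\operatorname{tr}\tau'\notin[2^{-\eta},2^\eta]$ contribute only $o(u)$ to this expectation. So some outcome with trace in that interval satisfies the same lower bound. After normalization it is a source of deficiency at most $\Delta$, with error at least $2^{-\eta}\mathcal E$. Its side information is classical if the family is diagonal. Let $\eta\to0$ and take the supremum over families. ∎

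### E. The constant for classical side information

Take a diagonal admissible family, with diagonal entries indexed by $e$. By Cauchy–Schwarz,
$$\mathbb E\|\Gamma\|_1=\sqrt{\frac2\pi}\sum_e\Big(\sum_ip_iA_i(e)^2\Big)^{1/2}\le\sqrt{\frac2\pi}\sum_e\sqrt{\sigma(e)\tau(e)}\le\sqrt{\frac2\pi}.$$
The one-dimensional family $p_1=A_1=1$ attains equality. Hence $\gamma_C=\sqrt{2/\pi}$.

### F. The constant for quantum side information

*Lower bound.* By Carathéodory's theorem, there are finitely many unit vectors $v_i\in\mathbb C^r$ and probabilities $q_i$ that reproduce the Haar average
$$\sum_iq_i(v_i^\dagger Bv_i)^2=\frac{\operatorname{tr}B^2+(\operatorname{tr}B)^2}{r(r+1)}$$
for all Hermitian $B$. The family $A_i=v_iv_i^\dagger/r$, $p_i=rq_i$ is admissible with $\sigma=I/r$. Comparing covariances shows that $\Gamma$ has the law of
$$\frac{G+\xi I}{r\sqrt{r+1}},$$
where $G$ is a GUE matrix with entries of unit variance and $\xi$ is an independent standard Gaussian. Jensen's inequality and Wigner's semicircle law give
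$$\gamma_Q\ge\liminf_{r\to\infty}\frac{\mathbb E\|G\|_1}{r^{3/2}}\ge\int_{-2}^2|x|\,\frac{\sqrt{4-x^2}}{2\pi}\,dx=\frac8{3\pi}.$$

*Upper bound.* Fix an admissible family. Write
$$V=\hat\Gamma,\qquad H=(I+V^2)^{-1},\qquad K=VH,$$
so that $(I+iV)^{-1}=H-iK$.

*Step 1: positivity.* Gaussian integration by parts gives
$$\mathbb E\operatorname{tr}VK=\sum_ip_i\,\mathbb E\big[\operatorname{tr}(\hat A_iH\hat A_iH)-\operatorname{tr}(\hat A_iK\hat A_iK)\big].$$
Because $A_i\ge0$, the subtracted term equals $\|\hat A_i^{1/2}K\hat A_i^{1/2}\|_2^2$ and is nonnegative. This would fail for general Hermitian coefficients. Dropping the term and using (2), we obtain
$$\mathbb E\operatorname{tr}\frac{V^2}{I+V^2}\le\mathbb E\operatorname{tr}(\hat\omega H\hat\omega H).\tag{7}$$

*Step 2: the right side of (7).* We claim that, for every value of $\Gamma$,
$$\int_0^\infty\operatorname{tr}(\hat\omega H\hat\omega H)\,ds\le\int d\nu_\Gamma(v)\int_t^\infty\frac{b^2}{(b^2+v^2)^2}\,db .\tag{8}$$

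For $\theta\in[0,1]$ let $G_\theta=(I+i\theta V)^{-1}$. Apply (4) to $\psi(v)=\frac12\ln(1+\theta^2v^2)$, for which
$$\operatorname{tr}\psi(V)=\ln|\det(s+t\omega+i\theta\Gamma)|-\ln\det(s+t\omega).$$
The first two $t$-derivatives of this expression are $O((1+s)^{-2})$, locally uniformly in $t>0$. We may therefore differentiate (4) twice, which gives
$$\int_0^\infty\big[\operatorname{tr}\hat\omega^2-\operatorname{Re}\operatorname{tr}(\hat\omega G_\theta\hat\omega G_\theta)\big]ds=\int\Big[\frac1t-\frac t{t^2+\theta^2v^2}\Big]d\nu_\Gamma .$$
By (3),
$$\int_0^\infty\operatorname{Re}\operatorname{tr}(\hat\omega G_\theta\hat\omega G_\theta)\,ds=\int\frac{t}{t^2+\theta^2v^2}\,d\nu_\Gamma .\tag{9}$$

In an eigenbasis of $V$, the left integrand of (9) is $\sum_{j,l}|\hat\omega_{jl}|^2\kappa_\theta(\lambda_j,\lambda_l)$, where
$$\kappa_\theta(\lambda,\mu)=\operatorname{Re}\frac1{(1+i\theta\lambda)(1+i\theta\mu)} .$$
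Write $\lambda=\tan\alpha$ and $\mu=\tan\beta$ with $|\alpha|,|\beta|<\pi/2$. Then $\kappa_1=\cos\alpha\cos\beta\cos(\alpha+\beta)$. By partial fractions, and by continuity when $\alpha=\beta$,
$$\int_0^1\kappa_\theta\,d\theta=\frac{\alpha-\beta}{\lambda-\mu}=\cos\alpha\cos\beta\,\frac{\alpha-\beta}{\sin(\alpha-\beta)}\ge\cos\alpha\cos\beta\cos(\alpha-\beta).$$
Averaging the two relations gives
$$\frac1{(1+\lambda^2)(1+\mu^2)}=\cos^2\alpha\cos^2\beta\le\frac12\Big(\kappa_1+\int_0^1\kappa_\theta\,d\theta\Big).$$
Sum this with the weights $|\hat\omega_{jl}|^2$, integrate over $s$ and use (9). The left side of (8) is then at most
$$\frac12\int\Big[\frac t{t^2+v^2}+\frac{\arctan(v/t)}v\Big]d\nu_\Gamma .$$
Evaluating the integral over $b$ shows that this equals the right side of (8).

*Step 3: a scalar inequality.* Integrate (7) over $s$, using (4) on the left and (8) on the right. For every $t>0$,
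$$\int d\bar\nu_\Gamma(v)\int_t^\infty Q(b,v)\,db\le0,\qquad Q(b,v)=\frac{v^2}{b^2+v^2}-\frac{b^2}{(b^2+v^2)^2}.\tag{10}$$

Fix $r>0$. The weight $b\mapsto(1-r/b^2)_+^{1/2}$ is nondecreasing, so it is a mixture of the indicators $\mathbf 1[b>t]$ with $t\ge\sqrt r$. Inequality (10) therefore also holds with this weight in place of the indicator. The substitution $x=b^2-r$ gives
$$\begin{aligned}\frac2\pi\int_{\sqrt r}^\infty\sqrt{1-\frac r{b^2}}\;Q(b,v)\,db&=\frac1\pi\int_0^\infty\sqrt x\Big[\frac1{x+r}-\frac1{x+r+v^2}-\frac1{(x+r+v^2)^2}\Big]dx\\&=\sqrt{r+v^2}-\sqrt r-\frac1{2\sqrt{r+v^2}} .\end{aligned}$$
Consequently,
$$\int\Big[\sqrt{r+v^2}-\frac1{2\sqrt{r+v^2}}\Big]d\bar\nu_\Gamma(v)\le\sqrt r .$$

Multiply by $e^{-r}$ and integrate over $r>0$. The left integrand becomes $-\partial_r\big(e^{-r}\sqrt{r+v^2}\big)$, whose integral is $v$. The exchanges of integrals in this step are valid because $\bar\nu_\Gamma$ has finite mean. We conclude that
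$$\mathbb E\|\Gamma\|_1=\int v\,d\bar\nu_\Gamma\le\int_0^\infty e^{-r}\sqrt r\,dr=\frac{\sqrt\pi}2 .$$
Together with Sec. IV E, this proves Theorem 3. ∎

## V. Conclusions

We have given a whitening algorithm based on $n$-qubit permutation matrices that preserves the length of the data and works for every generator with a known min-entropy bound. Its error is asymptotically the smallest possible for the number of matrices used. For small errors it improves on the leftover hash lemma against both classical and quantum side information. The algorithm does not create entropy: what the source lacks is supplied by the key, which must be fresh for each chunk.

Three questions remain open:

1. We have not evaluated $\gamma_Q$ exactly. We conjecture that it is $8/(3\pi)$. The optimality of the algorithm does not depend on this conjecture.
2. The lower-order terms in Theorem 1 are not optimized, so the gain established here is asymptotic. Sharper terms would be needed for practical parameters.
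3. For errors below $2^{-d^{1/3}}$, we reach the optimal constant only with Algorithm 1, which uses public randomness. An explicit fixed family for that range is still to be found.
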